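\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.95cm,right=2.95cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The transport density in every codimension]{Summability of the transport density in every codimension: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Beckmann's minimal flow problem for $m$-vector fields in $\R^d$: minimize $\int|W|$ when the boundary $f$ of $W$ is prescribed. The case $m=1$ is Monge's problem, and $m=d-1$ is Plateau's problem for normal currents with a diffuse boundary. For $m=1$, the transport density $\sigma=|W|$ is known to inherit the $L^p$ summability of $f$ for all $p\in[1,\infty]$. We prove that, for $2\le m\le d-1$, this holds if and only if $2\le p<\infty$, and that the minimizer is then unique. There is a datum lying in every $L^p$, $p<2$, whose unique minimizer is not absolutely continuous. There is a continuous datum whose minimizer is unbounded, while Lipschitz data give bounded minimizers.
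\end{abstract}

\section{Introduction}

The subject of this paper is the summability of minimal flows when the curves of optimal transport are replaced by surfaces. We begin with the classical setting.

Let $f=f^+-f^-\in L^1(\R^d)$ have compact support and zero mean. Monge's problem between $f^+$ and $f^-$, with cost $|x-y|$, is equivalent to Beckmann's problem
$$\min\left\{|W|(\R^d)\,:\,W\in\mathcal M(\R^d;\R^d),\ \nabla\cdot W=f\right\}.\qquad\mbox{(BP)}$$
The measure $\sigma=|W|$ associated with a minimizer is the \emph{transport density}. One has $W=-\sigma\nabla u$, where $u$ is a Kantorovich potential. The following statement collects results of \cite{Amb,FM,DP1,DEP,DP2,San}.

\begin{proposition}\label{classical}
The solution of {\rm(BP)} is unique and absolutely continuous. For every $p\in[1,\infty]$, if $f\in L^p$ then $\sigma\in L^p$.
\end{proposition}

Later work has tested how far this principle extends. It survives when mass can be sent to the boundary of a domain \cite{DS1}. Dweik \cite{Dw} showed that it also survives when suitable import and export taxes are charged there. Versions with both measures on the boundary \cite{DS2,DG} give Sobolev estimates for the planar least gradient problem. In all these works the flow is made of curves, and most of the proofs follow the mass along transport rays.

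The problem makes sense for flows of any dimension $1\le m\le d-1$. Let $\Lambda^m$ be the space of $m$-vectors of $\R^d$ with its Euclidean norm. For $f$ with values in $\Lambda^{m-1}$, consider
$$\min\left\{|W|(\R^d)\,:\,W\in\mathcal M(\R^d;\Lambda^m),\ \nabla\cdot W=f\right\},\qquad\mbox{(BP$_m$)}$$
where $-\nabla\cdot$ is the boundary operator on currents. We call $f\in L^1$ \emph{admissible} if it has compact support and (BP$_m$) has a competitor. For $m\ge2$ the latter means $\nabla\cdot f=0$. We still call $\sigma=|W|$ the transport density.

For $m=d-1$, this is Plateau's problem for real normal currents \cite{Fed}, whose analogy with optimal transport is discussed in \cite{BM}. In $\R^3$ it reads
$$\min\left\{\int|W|\,:\,\operatorname{curl}W=f\right\}.$$
For $1<m<d-1$ the Euclidean norm is not Federer's mass norm, and we make no claim about the latter. In codimension one the cost can be written $\int|A+Du|$. For smooth drifts $A$ of Heisenberg type, uniqueness and Lipschitz regularity are studied in \cite{CHY,PSTV}. Calibrations in higher degree are studied from an $L^\infty$ viewpoint in \cite{Bac}. To our knowledge, no counterpart of Proposition \ref{classical} was available for $m\ge2$. There are no rays in that case, and the planes carried by $W$ need not even be tangent to surfaces.

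We determine exactly what remains true.

\begin{theorem}\label{A}
Let $1\le m\le d-1$ and $2\le p<\infty$. Let $f\in L^p$ be admissible and supported in a ball of radius $R$. Then {\rm(BP$_m$)} has a unique solution, and
$$\|\sigma\|_{L^p}\le C(d)\,p\,R\,\|f\|_{L^p}.$$
If $f$ is Lipschitz, then $\sigma\in L^\infty$.
\end{theorem}

\begin{theorem}\label{B}
Let $2\le m\le d-1$. There is an admissible $f\in\bigcap_{1\le p<2}L^p$ such that {\rm(BP$_m$)} has a unique solution, and this solution is not absolutely continuous.
\end{theorem}

\begin{theorem}\label{C}
Let $2\le m\le d-1$. There is a continuous admissible $f$ such that $\sigma\notin L^\infty$.
\end{theorem}

Thus, for $m\ge2$, the implication $f\in L^p\Rightarrow\sigma\in L^p$ holds precisely for $2\le p<\infty$. Below this range it fails completely: the minimizer need not be a function.

The a priori computation behind Theorem \ref{A} combines the PDE method that De Pascale, Evans and Pratelli \cite{DEP} used for $m=1$ with the Bochner identity for forms, as used by Uhlenbeck \cite{Uhl}. A penalization in the spirit of \cite{BS} makes it apply to every minimizer. For uniqueness, the geometry of rays is replaced by a weighted difference estimate on the calibration and a commutator argument of the kind found in \cite{DL,CET}.

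The counterexamples rest on two mechanisms that curves do not have. For Theorem \ref{B}, we perforate a family of minimal graphs with holes of large $2$-capacity and small $p$-capacity, as in \cite{CM}. Such holes can pinch the family at almost no cost in $L^p$, and repeated pinching creates a Riesz product. For Theorem \ref{C}, many small screw dislocations turn the sheets into a covering space on which Brownian motion behaves like a lamplighter walk \cite{KV}.

Section \ref{s2} contains the basic facts on (BP$_m$), and Section \ref{s3} proves Theorem \ref{A}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{B} and \ref{C}. Three technical statements used along the way are proved in Section \ref{s6}.

\section{Minimal flows of dimension $m$: existence, localization and duality}\label{s2}

We identify forms with multivectors. Let $\iota_v$ be the adjoint of $v\wedge\cdot$, and set $\iota_i=\iota_{e_i}$. Then $d=\sum_ie_i\wedge\partial_i$ and $\nabla\cdot=\sum_i\iota_i\partial_i$, so that $\int\la\nabla\cdot W,\varphi\ra=-\int\la W,d\varphi\ra$. We will use, for $\alpha\in\Lambda^m$,
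\begin{equation}\label{alg}
\la v\wedge\alpha,w\wedge\alpha\ra=(v\cdot w)|\alpha|^2-\la\iota_v\alpha,\iota_w\alpha\ra,\qquad\sum_i|\iota_i\alpha|^2=m|\alpha|^2,\qquad\partial_i=d\iota_i+\iota_id.
\end{equation}
The notation $\phi_\#$ stands for the push-forward of currents, or of scalar measures, by a map $\phi$.

\begin{proposition}\label{hull}
If $f$ is admissible, {\rm(BP$_m$)} has a solution. Every solution is supported in the convex hull of $\spt f$.
\end{proposition}
\begin{proof}
Existence follows by weak compactness. Let $W=n\sigma$ be a solution, with $|n|=1$, and let an open ball, say $B_r$, contain $\spt f$. Take $X(x)=\vartheta(|x|)x$, where $\vartheta$ is smooth, nondecreasing, eventually constant, and vanishes exactly on $[0,r]$. If $\phi_t$ is the flow of $X$, then $(\phi_t)_\#W$ is a competitor. Differentiating its cost at $t=0$ gives
$$0=\int\sum_{i,k}\partial_kX_i\la\iota_in,\iota_kn\ra\,d\sigma\ge m\int\vartheta\,d\sigma.$$
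So $\spt\sigma\subset\bar B_r$. Now intersect over all such balls.
\end{proof}

A \emph{calibration} is a field $N\in L^\infty$ with values in $\Lambda^m$ such that $dN=0$ and $|N|\le1$. Let $Z$ be a compactly supported measure with $\nabla\cdot Z=0$, and let $N$ be a calibration on a convex neighborhood of $\spt Z$. Mollification and the Poincar\'e lemma give
\begin{equation}\label{orth}
\int\la N,Z\ra=0\qquad\mbox{if $N$ is continuous or $Z\in L^1$.}
\end{equation}
We also note that, for $n=W/|W|$,
\begin{equation}\label{deficit}
|W|\,|n-N|^2\le2\left(|W|-\la W,N\ra\right).
\end{equation}

\begin{proposition}\label{dual}
If {\rm(BP$_m$)} has a solution in $L^1$, there is a calibration $N$ on $\R^d$ such that $W=|W|N$ for every solution $W\in L^1$.
\end{proposition}
\begin{proof}
Fix a solution $W_0\in L^1$. By the Hahn--Banach theorem there is $N$, with $|N|\le1$, that annihilates the divergence-free $L^1$ fields and satisfies $\int\la W_0,N\ra=\int|W_0|$. Testing with divergences of smooth $(m+1)$-vector fields gives $dN=0$. Any other solution in $L^1$ satisfies the same equality, and we apply \eqref{deficit}.
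\end{proof}

\begin{proposition}\label{sum}
Let $m\ge2$. Let $f_k$ be admissible data supported in balls $B(x_k,r_k)$, with solutions $W_k$. Suppose that the balls $B(x_k,3r_k)$ are disjoint and lie in a bounded set, and that $\sum_k(\|f_k\|_{L^1}+|W_k|(\R^d))<\infty$. Then $\sum_kW_k$ is a solution for $\sum_kf_k$.
\end{proposition}
\begin{proof}
There is a smooth radial $1$-Lipschitz map $\pi_k$ that is the identity on $B(x_k,r_k)$ and is constant outside $B(x_k,3r_k)$. If $W$ is a competitor for $\sum f_k$, then $(\pi_k)_\#W$ is a competitor for $f_k$. Its cost is at most $|W|(B(x_k,3r_k))$. Sum over $k$.
\end{proof}

When $d=m+1$, we use the Hodge star to view $W$ as a $1$-form, or as a vector field. Then $\nabla\cdot W$ corresponds to $\pm dW$, and calibrations are divergence-free vector fields. Two competitors supported in a compact convex set differ by $Du$, where $u\in BV$ vanishes outside that set.

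\section{$L^p$ summability and uniqueness of the transport density}\label{s3}

By translation and scaling, we assume $\spt f\subset\bar B_1$. We fix an \emph{arbitrary} solution $W$, and set $\sigma=|W|$ and $\Omega=B_3$.

Let $W_j$ and $f_j$ be mollifications of $W$ and $f$ supported in $B_2$. Choose $\ve=\ve_j\to0$ with $\ve_j\|W_j\|_{L^2}^2\to0$. Set
$$H_\ve(V)=\frac\ve2|V|^2+\begin{cases}|V|&\mbox{if }|V|\ge\ve,\\ (|V|^2+\ve^2)/2\ve&\mbox{if }|V|<\ve.\end{cases}$$
Let $K$ be the space of fields in $L^2(\Omega)$ whose extension by zero is divergence-free in $\R^d$. Let $\mathcal G$ be a Gaussian kernel, and let $V_j$ minimize
$$\int_\Omega H_\ve(V)+\frac12\|\mathcal G*(V-W_j)\|^2_{L^2(\R^d)}\qquad\mbox{over }V\in W_j+K.$$
Write $\sigma_j=|V_j|$. Comparison with $W_j$ bounds the minimum by $\sigma(\R^d)+o(1)$. On the other hand, any weak limit of $V_j$ is a competitor for (BP$_m$), so $\liminf\int\sigma_j\ge\sigma(\R^d)$. Therefore $\mathcal G*(V_j-W_j)\to0$ in $L^2$, and
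\begin{equation}\label{conv}
V_j\rightharpoonup W,\qquad\sigma_j\rightharpoonup\sigma,\qquad\int_\Omega\ve\sigma_j^2\to0,\qquad\int_{\Omega\setminus B_2}\sigma_j\to0.
\end{equation}
Set $N_j=DH_\ve(V_j)$. The optimality condition says that $N_j+\mathcal G*\mathcal G*(V_j-W_j)$ is orthogonal to $K$, and hence closed in $\Omega$. Consequently,
\begin{equation}\label{system}
\nabla\cdot V_j=f_j,\qquad V_j=s_jN_j,\qquad E_j:=dN_j\to0\ \mbox{ in }C^1(\bar\Omega),
\end{equation}
where
$$s_j=\frac{\max(\sigma_j,\ve)}{1+\ve\max(\sigma_j,\ve)}.$$
We have $|N_j|\le1+\ve\sigma_j$, with equality where $\sigma_j\ge\ve$. Moreover, $s_j=s(|N_j|)$ for a bounded nondecreasing Lipschitz function $s(r)$ with $rs'(r)$ bounded. The next proposition is proved in Section \ref{s6}.

\begin{proposition}\label{H1}
The fields $V_j$ and $N_j$ belong to $H^1_{\rm loc}(\Omega)$.
\end{proposition}

In the next two propositions we omit the index $j$ on $V,N,s,E$. We set
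$$h=\tfrac12|N|^2,\qquad b(v,w)=\la\iota_vN,\iota_wN\ra,$$
and note that $\nabla s\cdot\nabla h\ge0$. Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $B_2$.

\begin{proposition}\label{key}
Let $g(x,s)\ge0$ be independent of $j$, Lipschitz and nondecreasing in $s$, and bounded together with its first two derivatives in $x$. Write $g$ also for $g(x,s(x))$. Then, as $j\to\infty$,
\begin{align}
\int\zeta^2\left(m\,g\,s|N|^2+s\,b(x,\nabla g)\right)&=-\int g\la f_j,\iota_xN\ra+o(1),\label{virial}\\
\int\zeta^2\left(\tfrac12g\,s|\nabla N|^2+b(\nabla s,\nabla g)\right)&\le\int\la f_j,\nabla\cdot(gN)\ra+o(1).\label{bochner}
\end{align}
\end{proposition}
\begin{proof}
We first record two kinds of error terms. By \eqref{conv},
\begin{equation}\label{err1}
\int_{\Omega\setminus B_2}s|N|^2\le\int_{\Omega\setminus B_2}(\sigma_j+\ve\sigma_j^2)\to0.
\end{equation}
Next, let $G(x,s)$ be a vector field compactly supported in $x$, with $G$ and $\dv_xG$ bounded. Set $Q(x,r)=\int_0^rG(x,s(r'))s(r')r'\,dr'$. Integrating the divergence of $Q(x,|N(x)|)$, we get
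\begin{equation}\label{err2}
\left|\int G(x,s)\cdot s\nabla h\right|\le C\int_\Omega\int_0^{|N|}s(r)r\,dr\,dx\le C\int_\Omega(2\ve+\ve\sigma_j^2)\to0.
\end{equation}

By \eqref{alg} and \eqref{system},
$$\sum_k\partial_k\big(s\,b(e_i,e_k)\big)=\la f_j,\iota_iN\ra+\la V,d\iota_iN\ra=\la f_j,\iota_iN\ra+s\,\partial_ih-\la V,\iota_iE\ra.$$
Multiply by $\zeta^2gx_i$, sum over $i$ and integrate. The term with $\nabla\zeta$ is $o(1)$ by \eqref{err1}, the term with $\nabla h$ by \eqref{err2}, and the term with $E$ by \eqref{system}. This proves \eqref{virial}.

Now let $\eta=\zeta^2g$. The field $\eta N$ lies in $H^1$ and has compact support, so
$$\int\la\nabla V,\nabla(\eta N)\ra=\int\la dV,d(\eta N)\ra+\int\la f_j,\nabla\cdot(\eta N)\ra.$$
Using $V=sN$ and \eqref{alg}, we compute
\begin{align*}
\la\nabla V,\nabla(\eta N)\ra&=\eta s|\nabla N|^2+\eta\nabla s\cdot\nabla h+s\nabla h\cdot\nabla\eta+|N|^2\nabla s\cdot\nabla\eta,\\
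\la dV,d(\eta N)\ra&=|N|^2\nabla s\cdot\nabla\eta-b(\nabla s,\nabla\eta)+\la E,d(\eta V)\ra.
\end{align*}
Also $\int\la E,d(\eta V)\ra=-\int\eta\la\nabla\cdot E,V\ra\to0$. Hence
$$\int\eta s|\nabla N|^2+b(\nabla s,\nabla\eta)+s\nabla h\cdot\nabla\eta\le\int\la f_j,\nabla\cdot(gN)\ra+o(1).$$
Split $\nabla\eta=\zeta^2\partial_sg\,\nabla s+\nabla_x(\zeta^2g)$. In $\int s\nabla h\cdot\nabla\eta$, the first part contributes a nonnegative amount and the second is $o(1)$ by \eqref{err2}. Finally, $f_j=0$ where $\nabla\zeta\ne0$, so $\iota_{\nabla s}N=-s\nabla\cdot N$ there. Thus
$$|2\zeta g\,b(\nabla s,\nabla\zeta)|\le\tfrac12\zeta^2gs|\nabla N|^2+Cs|N|^2|\nabla\zeta|^2,$$
and \eqref{err1} gives \eqref{bochner}.
\end{proof}

\begin{proposition}\label{Lp}
If $f\in L^p$ with $2\le p<\infty$, then $\|\sigma\|_{L^p}\le C(d)p\|f\|_{L^p}$. If $f$ is Lipschitz, then $\|\sigma\|_{L^\infty}\le C(\|f\|_{L^\infty}+\|df\|_{L^\infty})$.
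\end{proposition}
\begin{proof}
Fix $M>0$. Set $s_M=\min(s,M)$, $g=s_M^{p-1}$ and $D=|\iota_{\nabla s}N|$. We have $|\nabla\cdot(gN)|\le\sqrt d\,g|\nabla N|+g'D$. So \eqref{bochner} and Young's inequality give
\begin{equation}\label{grad}
\int\zeta^2g'D^2\le\int\left(d\,\frac gs+g'\right)|f_j|^2+o(1)\le(d+p)\int s_M^{p-2}|f_j|^2+o(1).
\end{equation}
Let $J=\int\zeta^2gs|N|^2$. Since $sg'\le pg$, the identity \eqref{virial} gives
\begin{align*}
J&\le3\int\zeta^2sg'D|N|+3\int g|f_j||N|+o(1)\\
&\le\frac J2+9p\int\zeta^2g'D^2+9\int s_M^{p-2}|f_j|^2+o(1).
\end{align*}
Where $|N|<1$ we have $s\le\ve$, so $\int_{B_2}s_M^p\le J+o(1)$. By \eqref{grad} and H\"older's inequality,
$$J\le Cp^2(J+o(1))^{1-2/p}\|f\|_{L^p}^2+o(1).$$
Since $s_M-\min(\sigma_j,M)\to0$ uniformly, we conclude that
\begin{equation}\label{trunc}
\limsup_j\int_\Omega\sigma_j\min(\sigma_j,M)^{p-1}\le(Cp\|f\|_{L^p})^p\qquad\mbox{for every }M.
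\end{equation}
Choose $M_j\to\infty$ slowly. Then $\sigma_j1_{\{\sigma_j>M_j\}}\to0$ in $L^1$, while the $L^p$ norm of $\sigma_j1_{\{\sigma_j\le M_j\}}$ is at most $Cp\|f\|_{L^p}+o(1)$. The first claim follows. This also shows that the weak convergences in \eqref{conv} hold in $L^1$.

For the second claim, let $L=\|f\|_{L^\infty}+\|df\|_{L^\infty}>0$ and $k=4e^2L$. Take $g=\gamma(v)$, where $v=\log(s/k)+|x|^2/2$. Here $\gamma$ is smooth, nondecreasing, eventually constant, and vanishes exactly on $(-\infty,0]$. Then
$$b(\nabla s+sx,\nabla g)=s\gamma'(v)\,b(\nabla v,\nabla v)\ge0.$$
Add \eqref{virial} and \eqref{bochner}, and use $\int\la f_j,\nabla\cdot(gN)\ra=-\int g\la df_j,N\ra$. We obtain
$$\int_{B_2}gs|N|^2\le2L\int_{B_2}g|N|+o(1).$$
On $B_2\cap\{g>0\}$ we have $s>4L$, and $|N|\ge1$ for large $j$. Hence $\int_{B_2}g\sigma_j\to0$. So $\int_{\{\sigma_j>2k\}}\sigma_j\to0$, which gives $\sigma\le2k$.
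\end{proof}

From now on $f\in L^2$. Every solution is then in $L^2$, and we let $N$ be the calibration of Proposition \ref{dual}. For $h\in\R^d$, write $N^h=N(\cdot+h)$.

\begin{proposition}\label{diff}
For every solution $W=\sigma N$ and every $h$, we have $\|\sigma(N^h-N)\|_{L^2}\le C|h|\,\|f\|_{L^2}$.
\end{proposition}
\begin{proof}
Fix $M$ and set $g_j=\min(s_j,M)$. Up to a subsequence, $g_j\sigma_j\rightharpoonup\rho$ in $L^1$, with $0\le\rho\le M\sigma$. For $0\le t\le M$ we have $\sigma_j\min(\sigma_j,M)\ge t\sigma_j-t^2/4$. Hence $\rho\ge\sigma^2$ on $\{2\sigma\le M\}$.

Since $\int\sigma_j-\la V_j,N\ra\to0$, \eqref{deficit} gives $V_j-\sigma_jN\to0$ in $L^1$. So $g_jV_j\rightharpoonup\rho N$. Moreover,
$$\nabla\cdot(g_jV_j)=g_j\left(f_j+1_{\{s_j<M\}}\iota_{\nabla s_j}N_j\right).$$
By \eqref{grad} with $p=2$, the $L^2(B_2)$ norm of the bracket is at most $C\|f\|_{L^2}+o(1)$. As $g_j^2\le g_j(\sigma_j+\ve)$, we get for all test forms $\varphi$
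$$\left|\int\la\rho N,d\varphi\ra\right|\le C\|f\|_{L^2}\left(\int\rho|\varphi|^2\right)^{1/2}.$$
Thus $\nabla\cdot(\rho N)=\sqrt\rho\,F$, with $\|F\|_{L^2}\le C\|f\|_{L^2}$.

Let $U_h=\int_0^1\iota_hN^{th}\,dt$. It is bounded and $dU_h=N^h-N$, so it can be used as a test form after mollification. Set $I(h)=\int\rho|N^h-N|^2$. Since $|N|=1$ where $\rho>0$, we have $I(h)\le2\int\rho\la N,N-N^h\ra$. Also $U_h+U_{-h}=\int_0^1\iota_h(N^{th}-N^{-th})\,dt$. Therefore
$$I(h)+I(-h)\le2\int\sqrt\rho\,\la F,U_h+U_{-h}\ra\le4|h|\,\|F\|_{L^2}\sup_{|h'|\le|h|}\sqrt{I(h')}.$$
Taking the supremum over a ball yields $I(h)\le16|h|^2\|F\|_{L^2}^2$. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Only uniqueness remains. Let $\sigma'N$ and $\sigma''N$ be two solutions, and set $\tau=\sigma'-\sigma''$. Then $\tau\in L^2$ has compact support, $\nabla\cdot(\tau N)=0$, and $\|\tau(N^h-N)\|_{L^2}\le C|h|$.

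Let the subscript $\delta$ denote convolution with a standard kernel $k_\delta$, and set $Z_\delta=(\tau N)_\delta-\tau_\delta N_\delta$. We have
\begin{align*}
Z_\delta(x)&=\iint k_\delta(x-y)k_\delta(x-z)\,\tau(y)(N(y)-N(z))\,dy\,dz,\\
\tau_\delta\nabla N_\delta(x)&=\iint k_\delta(x-y)\nabla k_\delta(x-z)\,\tau(y)(N(z)-N(y))\,dy\,dz.
\end{align*}
Minkowski's inequality gives $\|Z_\delta\|_{L^2}\le C\delta$ and $\|\tau_\delta\nabla N_\delta\|_{L^2}\le C$.

The form $U(x)=\int_0^1t^{m-1}\iota_xN_\delta(tx)\,dt$ satisfies $dU=N_\delta$ and $|U|\le|x|$. For $\kappa>0$, set $\beta(t)=\sqrt{t^2+\kappa^2}-\kappa$ and $\gamma(t)=t\beta'(t)-\beta(t)$. Test the equation $\nabla\cdot(\tau_\delta N_\delta+Z_\delta)=0$ with $\beta'(\tau_\delta)U$. Since $\gamma'=t\beta''$, an integration by parts gives
$$\int\beta(\tau_\delta)|N_\delta|^2=\int\gamma(\tau_\delta)\la\nabla\cdot N_\delta,U\ra-\int\la Z_\delta,\beta'(\tau_\delta)N_\delta+\beta''(\tau_\delta)\,d\tau_\delta\wedge U\ra.$$
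The last integral tends to $0$, because $\delta\|\nabla\tau_\delta\|_{L^2}\to0$. The function $\gamma(t)/t$ is Lipschitz, vanishes at $0$, and is bounded by $\min(1,\kappa/|t|)$. Letting $\delta\to0$, we find
$$\int\beta(\tau)\le C\,\|\gamma(\tau)/\tau\|_{L^2},$$
with $C$ independent of $\kappa$. Letting $\kappa\to0$ gives $\int|\tau|=0$.
\end{proof}

\section{The case $p<2$}\label{s4}

We first take $d=m+1\ge3$, and write $x=(y,z)\in\R^m\times\R$. Set
$$B=B_3\subset\R^m,\qquad I=[0,2\pi],\qquad\mathcal X=C^{2,1/2}(\bar B),\qquad H(\psi)=\dv\frac{\nabla\psi}{\sqrt{1+|\nabla\psi|^2}}.$$
Let $r_n=1+2^{-n}$ and $A_n=\{r_n<|y|<r_{n-1}\}$. Fix $\vartheta_n\in C_c^\infty(B_{r_{n-1}};[0,1])$ equal to $1$ near $\bar B_{r_n}$.

The next lemma, proved in Section \ref{s6}, is the place where we need $p<2\le m$.

\begin{lemma}\label{holes}
Let $1\le p<2$ and $\delta>0$. Let $L_t=\dv(a_t\nabla\,\cdot)$, $t\in I$, where $a_t$ is symmetric positive definite and $t\mapsto a_t\in C^{1,1/2}(\bar B)$ is continuous. Let $t\mapsto F_t\in C^{0,1/2}(\bar B)$ be continuous, with all supports in one compact subset of $A_n$. Then there are $\mu\in C_c^\infty(A_n)$ and $\chi\in C_c^\infty(A_n;[0,1])$ such that $\chi=1$ on $\spt\mu$ and
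$$\|\chi\|_{W^{1,p}}\le\delta,\qquad\sup_t\|L_t^{-1}(\mu F_t)-L_t^{-1}F_t\|_{L^\infty}\le\delta.$$
Here $L_t^{-1}$ is taken with zero values on $\partial B$.
\end{lemma}

\begin{proposition}\label{leaves}
Let $\ve_0>0$ and $\psi^0_t=t$. For $n\ge1$ there are smooth maps $I\ni t\mapsto\psi_t^n\in\mathcal X$, positive integers $\lambda_n$ with $\lambda_{n+1}\ge3\lambda_n$, and functions $\chi_n\in C_c^\infty(A_n;[0,1])$, such that
\begin{enumerate}
\item[(a)] $\partial_t\psi_t^n=\left(1+\frac12\vartheta_n\cos\lambda_nt+e_n\right)\partial_t\psi_t^{n-1}$, with $|e_n|\le4^{-n-1}$;
\item[(b)] $\|\psi_t^n-\psi_t^{n-1}\|_{\mathcal X}\le\ve_04^{-n}$, $\psi_0^n=0$ and $\psi_{2\pi}^n=2\pi$;
\item[(c)] $H(\psi_t^n)=H(\psi_t^{n-1})$ outside $\{\chi_n=1\}$, and $\|\chi_n\|_{W^{1,2-1/n}}\le4^{-n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\psi^{n-1}$ has been constructed. Let $\phi_t=\partial_t\psi_t^{n-1}>0$, and let $L_t$ be the linearization of $H$ at $\psi_t^{n-1}$. By (c), $L_t\phi_t=\partial_tH(\psi_t^{n-1})=0$ in $B_{r_{n-1}}$. So $F_t=L_t(\vartheta_n\phi_t)$ is supported in $\spt\nabla\vartheta_n\subset A_n$. Lemma \ref{holes} provides $\mu$ and $\chi_n$ such that the bound in (c) holds and $\zeta_t=L_t^{-1}(\mu F_t)$ satisfies $|\zeta_t-\vartheta_n\phi_t|\le4^{-n-1}\phi_t$.

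By Schauder theory and the implicit function theorem, for small $|\kappa|$ the problem
$$H(\Psi)=H(\psi_t^{n-1})+\kappa\mu F_t\ \mbox{ in }B,\qquad\Psi=\psi_t^{n-1}\ \mbox{ on }\partial B$$
has a solution $\Psi(t,\kappa)\in\mathcal X$ depending smoothly on $(t,\kappa)$. It satisfies $\Psi(t,0)=\psi_t^{n-1}$ and $\partial_\kappa\Psi(t,0)=\zeta_t$. Set
$$\psi_t^n=\Psi\left(t,\frac{\sin\lambda_nt}{2\lambda_n}\right).$$
Then $\partial_t\psi_t^n=\phi_t+\frac12\zeta_t\cos\lambda_nt+O(1/\lambda_n)$, and it suffices to take $\lambda_n$ large.
\end{proof}

Let $\psi_t=\lim_n\psi_t^n$, the convergence being in $C(I;\mathcal X)$. For $t\notin I$, set $\psi_t=\psi_t^n=t$. We take $\ve_0$ so small that $|\nabla\psi_t|\le1$ and $|H(\psi_t)|\le1/4\pi$. By (a), for $t\in I$,
\begin{equation}\label{riesz}
\frac12\le\frac{\partial_t\psi_t^n}{\prod_{k\le n}(1+\frac12\vartheta_k\cos\lambda_kt)}\le2.
\end{equation}
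For $t<t'$, this and (b) give $\psi_{t'}-\psi_t\ge2^{-n-1}(t'-t)-\ve_04^{-n}$ for every $n$. So $\Phi(y,t)=(y,\psi_t(y))$ is a homeomorphism of $\bar B\times\R$.

We recall Zygmund's theorem \cite[Chapter V, \S7]{Zyg}: if $\lambda_{k+1}\ge3\lambda_k$, the measures $\prod_{k\le n}(1+\frac12\cos\lambda_kt)\,dt$ converge weakly to a measure $\varrho$ that is singular with respect to $dt$. Passing to the limit in \eqref{riesz}, we get on $I$
\begin{equation}\label{two}
2^{-n-1}\le\partial_t\psi_t(y)\le2^{n+1}\ \mbox{ if }|y|\ge r_n,\qquad\tfrac12\varrho\le\partial_t\psi_t(y)\le2\varrho\ \mbox{ if }|y|\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{The flow.} Take $\chi_0\in C_c^\infty(B;[0,1])$ equal to $1$ on $B_2$, and set $\chi=\chi_0-\sum_{n\ge1}\chi_n$. Then $\chi\in W^{1,1}$ and $0\le\chi\le1$. Moreover, $\chi=1$ on $B_1$, and all the functions $H(\psi_t)$ vanish on $\{\chi>0\}$. Define
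$$W=\int_I\chi(y)\,D1_{\{z>\psi_t(y)\}}\,dt=\Phi_\#\big(\chi\,(-\nabla\psi_t,1)\,dy\,dt|_I\big),$$
where the last push-forward is taken componentwise.

For each $t$ we have $d(\chi D1_{\{z>\psi_t\}})=d\chi\wedge D1_{\{z>\psi_t\}}$, as one sees by approximating $\chi$ in $W^{1,1}$. So the datum $f$ of $W$ satisfies $|f|\le\sqrt2\,\Phi_\#(|\nabla\chi|\,dy\,dt|_I)$. By \eqref{two}, $f$ is a function, supported in $\{0\le z\le2\pi\}$, and
$$|f|\le C\sum_{n\ge0}2^n|\nabla\chi_n|.$$
By (c), $f\in L^p$ for all $p<2$.

Let $S\subset I$ be a Borel set of full Lebesgue measure with $\varrho(S)=0$. The restriction of $W$ to $B_1\times\R$ is nonzero and is concentrated on $\Phi(B_1\times S)$. By \eqref{two}, this set meets each vertical line in a null set. Hence $W$ is not absolutely continuous.

\emph{Minimality.} Define continuous functions $N^0$ and $h$ on $\bar B\times\R$ by
$$N^0\circ\Phi=\frac{(-\nabla\psi_t,1)}{\sqrt{1+|\nabla\psi_t|^2}},\qquad h\circ\Phi=H(\psi_t).$$
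We have $\dv N^0=-h$. Indeed, this holds for the foliations $\psi^n$, and both fields converge uniformly. Set
$$\theta(y,z)=2\pi\max_{z'}|h(y,z')|-\int_0^zh(y,z')\,dz',\qquad N=N^0-\theta e_d.$$
Then $N$ is continuous and divergence-free, and $0\le\theta\le1$. Since $N^0_d\ge1/\sqrt2$, we have $|N|\le1$, with equality only where $\theta=0$. Also $\theta=0$ where $\chi>0$, so $W=|W|N$. By Proposition \ref{hull} and \eqref{orth}, $W$ is a solution. Moreover, every other solution has the form $W+Du$, where $u\in BV$ has compact support in $B\times\R$ and $Du$ is parallel to $N^0$.

\emph{Uniqueness.} We show that any such $u$ vanishes. The continuous fields $X_i=e_i+\partial_i\psi_t\,e_d$ satisfy $X_i\cdot Du=0$. Hence the mollifications of $u$ satisfy $X_i\cdot\nabla u_\delta\to0$ in $L^1$. So $u$ is constant along the graphs in every region where they admit a bi-Lipschitz parametrization.

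By \eqref{two}, $\Phi$ is locally bi-Lipschitz on $\{|y|>1\}$, and therefore $u=0$ there. On $\{|y|\le1\}$, the graphs have a bi-Lipschitz parametrization by $(y,t')$, with $t'=\psi_t(0)$, again by \eqref{two}. So $u$ is a function of $t'$ alone in that region. It cannot jump across $\{|y|=1\}$, since the normal to this cylinder is not parallel to $N^0$. Thus $u=0$.

\emph{Higher codimension.} If $d>m+1$, let $x''\in\R^{d-m-1}$ denote the additional variables, and let $0\le\vartheta\in C_c^\infty(\R^{d-m-1})$ be nonzero. The $m$-vector field $\vartheta(x'')W$ has datum $\vartheta(x'')f$ and is calibrated by the same closed $m$-form. Its difference $Z$ with another solution is parallel to that form. For any test function $\varphi(x'')$, the projection of $\varphi Z$ on $\R^{m+1}$ is then a field $Du$ as above, so it vanishes. Hence $Z=0$.
\end{proof}

\section{The case $p=\infty$}\label{s5}

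We again take $d=m+1\ge3$ and $x=(y,z)$. The main step is the failure of the a priori estimate.

\begin{proposition}\label{noinfty}
There is $C_0=C_0(m)$ with the following property. For every $\delta\in(0,1)$ there is a smooth admissible $f$, supported in $B_3\times(-2,2)$, such that $\|f\|_{L^\infty}\le C_0$ and $\|\sigma\|_{L^\infty}\ge1/4\delta$.
\end{proposition}

The parameters are chosen in the order $\delta,\ell,\rho,\ve$. The constants $c,C$ depend only on $m$, and $C_1$ may also depend on $\delta$ and $\ell$. The constants in $O(\cdot)$ may depend on everything except $\ve$.

\begin{proof}
\emph{Step 1: a covering space.} Let $c_1,\dots,c_n$ be the points of $\ell(\Z+\frac12)^m\cap B_1$. Set $Q_j=B(c_j,\ell/4)$ and $Q_j'=B(c_j,\ell/8)$. Let $\Gamma_j$ be the rim of a flat $(m-1)$-dimensional disc with center $c_j$ and radius $\ell/16$, and let $\Gamma=\bigcup_j\Gamma_j$. We fix two smooth functions for each $j$, all obtained from one model by translation and dilation:
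\begin{itemize}
\item $\vartheta_j:\R^m\setminus\Gamma_j\to\R/\Z$ vanishes outside a compact subset of $Q'_j$, and has degree one along loops that cross the disc once in a fixed direction;
\item $g_j:\R^m\to[0,1]$ vanishes near $\Gamma_j$, and equals $1$ outside $Q_j'$.
\end{itemize}
Take distinct primes $q_1,\dots,q_n$, and set $k_j=\prod_{j'\ne j}q_{j'}$. Choose $\alpha_j\in q_j^{-1}\Z$ such that the fractional part $\gamma_j$ of $k_j\alpha_j$ lies in $[\frac13,\frac12]$. Note that $k_j\alpha_{j'}\in\Z$ for $j'\ne j$. On $(\R^m\setminus\Gamma)\times\R$, with variables $(y,s)$, define
$$Y_i=\partial_i+\sum_j\alpha_j\,\partial_i\vartheta_j\,\partial_s,\qquad\Theta_j=k_js-\sum_{j'}\lfloor k_j\alpha_{j'}\rfloor\vartheta_{j'}(y)\in\R/\Z.$$
The fields $Y=(Y_1,\dots,Y_m)$ commute, and $Y\Theta_j=\gamma_j\nabla\vartheta_j$. With $\kappa=\delta\ell$, set
$$\chi=\prod_j\left(1+\kappa g_j\cos2\pi\Theta_j\right),\qquad\chi_*=\max\chi=\chi(0,0)=(1+\kappa)^n.$$
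The balls $Q_j$ are disjoint, so $|Y\chi|\le C\delta\chi$. Moreover, $Y\chi=0$ near $\Gamma$. Finally, $\int_0^1\chi\,ds=1$, because no nonempty sum $\sum\pm k_j$ vanishes: reduce modulo a prime $q_j$ whose index occurs in it.

Let $(y_t)$ be a Brownian motion started at $y$ and stopped at its exit time $\tau$ from $B_4$. Almost surely it avoids $\Gamma$, which has codimension two. Let $K_j$ be the real increment of $\vartheta_j$ along this path, and set
$$\phi(y,s)=\delta\chi_*+\E\,\chi\Big(y_\tau,\,s+\sum_j\alpha_jK_j\Big).$$
This is a bounded trigonometric polynomial in $s$, with mean $P=1+\delta\chi_*$. It has the mean value property on the leaves of $Y$. So it is smooth off $\Gamma$ and satisfies $\sum_iY_i^2\phi=0$.

On $\{3/2\le|y|\le4\}$, the function $\chi$ depends only on $s$, and $\phi(\cdot,s)$ is positive and harmonic, with $\phi\ge\chi$ on $\partial B_4$. By the maximum principle, $\phi\ge c\chi$ for $2\le|y|\le3$. The following lemma is proved in Section \ref{s6}.

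\begin{lemma}\label{lamp}
For the motion started at $0$ and for fixed $\delta$,
$$\lim_{\ell\to0}\E\prod_j\frac{1+\kappa\cos2\pi\gamma_jK_j}{1+\kappa}=0.$$
\end{lemma}

The expectation in the lemma equals $\phi(0,0)/\chi_*-\delta$. We fix $\ell$ so that $\psi=\phi/\chi$ satisfies
\begin{equation}\label{psi}
\delta\le\psi\le C_1,\qquad\psi(0,0)\le2\delta,\qquad\psi\ge c\ \mbox{ for }2\le|y|\le3.
\end{equation}

\emph{Step 2: removal of the singular set.} Replace $s$ by the variable $v=\int_0^s\chi(y,s')\,ds'$. Then $Y_i=\partial_i+a_i\partial_v$, where $a_i=Y_iv$ is $1$-periodic in $v$ and vanishes outside the balls $Q_j$. Also
$$\beta_i:=\partial_va_i=\frac{Y_i\chi}\chi,\qquad|\beta|\le C\delta,\qquad\int_0^1\psi\,dv=P,\qquad\sum_i(Y_i+\beta_i)^2\psi=0.$$

There is a neighborhood $U\subset\bigcup Q_j$ of $\Gamma$ on which $\beta=0$. For $\rho>0$, a logarithmic cutoff in $\dist(y,\Gamma)$ gives a smooth function $0\le\eta\le1$, equal to $0$ near $\Gamma$ and to $1$ outside a fixed smaller neighborhood $U'\Subset U$, with
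$$\|\nabla\eta\|_{L^2}+\|\Delta\eta\|_{L^1}\le\rho.$$
In $U$, the $Y_i$ are divergence-free for $dy\,dv$, and $\sum Y_i^2\psi=0$. Since $\psi$ is bounded, Caccioppoli's inequality with these cutoffs gives $Y\psi\in L^2(U'\times(0,1))$.

We now replace $\psi$ by $P+\eta(\psi-P)$. We also replace $a$ by $\eta_1a$, where $\eta_1(y)$ is smooth, vanishes near $\Gamma$, and equals $1$ near $\spt\eta$. We keep the same notation for the new objects, which are smooth on $\bar B_3\times\R$. The bounds \eqref{psi}, the function $\beta$ and the mean $P$ are unchanged. The function $e=\sum_i(Y_i+\beta_i)^2\psi$ equals $(\psi_{\rm old}-P)\Delta\eta+2\nabla\eta\cdot Y\psi_{\rm old}$, so
\begin{equation}\label{esmall}
\int_{B_3}\int_0^1|e|\,dv\,dy\le C_1\rho.
\end{equation}

Set
$$\Psi(y,v)=w(y)+\int_0^v\psi\,dv',\qquad\xi_i=Y_i\Psi,\qquad T=\sum_iY_i^2\Psi.$$
The functions $\xi$ and $T$ are $1$-periodic in $v$. Since $\partial_vY_i=(Y_i+\beta_i)\partial_v$, we have $\partial_vT=e$. The function $w$ contributes $\Delta w$ to $T$. By solving a Poisson equation, we can therefore choose $w$ smooth and such that $\int_0^1T\psi\,dv=0$ for every $y$. It follows that $|T|\le\int_0^1|e|\,dv$.

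Now use $t=\Psi(y,v)$ as the vertical variable. Then $\xi$ and $T$ are $P$-periodic in $t$, the mean of $T$ in $t$ is zero, and
$$Y_i=\partial_i+\xi_i\partial_t,\qquad T=\dv_y\xi+\partial_t\tfrac12|\xi|^2.$$
The continuous function $\theta=P\int_0^1|e|\,dv-\int_0^tT\,dt'$ satisfies
\begin{equation}\label{theta}
\theta\ge0,\qquad\partial_t\theta=-T,\qquad\int_{B_3}\sup_t\theta\,dy\le C_1\rho.
\end{equation}

\emph{Step 3: the datum and an almost optimal flow.} Put $z=\ve t$. Take cutoffs with values in $[0,1]$: $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and $\zeta_1\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Define
$$\omega=\frac{dz-\ve\,\xi\cdot dy}\psi=\ve\,(dv-a\cdot dy),\qquad W_0=\zeta(y)\zeta_1(z)\,\omega.$$
Let $f$ be the datum of $W_0$. We have
$$d\omega=-\psi^{-1}dz\wedge(\beta\cdot dy)+O(\ve),\qquad d\zeta_1\wedge\omega=O(\ve).$$
By \eqref{psi}, $|\beta|/\psi\le C$ and $|\nabla\zeta|/\psi\le C$. So $|f|=|dW_0|\le C_0$ for small $\ve$.

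Let $N=(-\ve\xi,\,1-\ve^2q)$, with $q=\frac12|\xi|^2+\theta+\ve$. Then $\dv N=-\ve(T+\partial_t\theta)=0$. Also
$$|N|^2=1-2\ve^2(\theta+\ve)+\ve^4q^2\le1$$
for small $\ve$. Thus $N$ is a calibration on $B_3\times\R$. Using $\sqrt{1+r}\le1+r/2$, we find
$$|W_0|-\la W_0,N\ra\le\zeta\zeta_1\psi^{-1}\ve^2(\theta+\ve).$$

\emph{Step 4: the true solution.} Let $W=W_0+du$ be the solution for $f$. By Theorem \ref{A} and Proposition \ref{hull}, $u\in H^1$ has compact support in $B_3\times(-2,2)$. By minimality, \eqref{orth} and \eqref{theta}, for small $\ve$ we have
$$\int|W|\le C_1,\qquad\int|W|-\la W,N\ra\le C_1\ve^2\rho.$$
The field $X=e_1+\ve\xi_1e_d$ satisfies $\la W_0,X\ra=0$ and $\la N,X\ra=O(\ve^3)$. So $X\cdot\nabla u=\la W,X\ra$. By \eqref{deficit} and the Cauchy--Schwarz inequality,
$$\int|X\cdot\nabla u|\le C_1\ve\sqrt\rho\qquad\mbox{for small }\ve.$$

The corridor $\Sigma=\{y\in B_3:|y_2|<\ell/8\}$ meets none of the balls $Q_j$. Over $\Sigma$ we have $a=0$, so $X$ is the derivative $\partial_1$ in the coordinates $(y,v)$. In these coordinates the volume element is $\ve\psi\,dy\,dv$. Integrating from $\partial B_3$ and using \eqref{psi}, we obtain
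$$\int_{\Sigma\times\R}|u|\le C_1\ve\sqrt\rho.$$

Take a smooth nonzero function $\varphi_0(y,v)\ge0$, $1$-periodic in $v$, supported where $y\in\Sigma\cap B_1$ and $\psi<3\delta$. It can be chosen independently of $\rho$ and $\ve$. Set $\varphi=\varphi_0\,\zeta_1(2z)$. Then $|\partial_z\varphi|\le C_1/\ve$, and $\int\varphi\,dx\ge1/C_1$ for small $\ve$. Therefore
$$\int\varphi\,|W|\ge\int\varphi\,\la W_0,e_d\ra-\int u\,\partial_z\varphi\ge\frac1{3\delta}\int\varphi-C_1\sqrt\rho.$$
Choosing $\rho$ small, and then $\ve$ small, gives $\|W\|_{L^\infty}\ge1/4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{noinfty} extends to $d>m+1$. Indeed, multiply $W$ and $f$ by a cutoff in the additional variables. The product is calibrated by the form given by Proposition \ref{dual}. So it is the solution, by \eqref{orth} and Theorem \ref{A}.

Now fix balls $B(x_k,r_k)$ that shrink to a point and whose triples are disjoint. After rescaling, we find smooth data $f_k$ supported in these balls, with $\|f_k\|_{L^\infty}\le2^{-k}$, whose solutions satisfy $\|W_k\|_{L^\infty}\ge k$. The function $f=\sum f_k$ is continuous, and $\sum\|W_k\|_{L^1}<\infty$ by Theorem \ref{A}. By Proposition \ref{sum}, the unique solution for $f$ is $\sum W_k$, which is unbounded.
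\end{proof}

\section{Technical proofs}\label{s6}

\begin{proof}[Proof of Proposition \ref{H1}]
Fix $j$, and let $\phi_t$ be the flow of a field $X\in C_c^\infty(\Omega;\R^d)$. The push-forward by $\phi_{\pm t}$ preserves $K$. Let $N'=N_j+\mathcal G*\mathcal G*(V_j-W_j)$, which is orthogonal to $K$. Then $\phi_t^*N'$ is orthogonal to $K$ as well, and so
$$\int\big\la(\phi_{-t})_\#(V_j-W_j)-(V_j-W_j),\ \phi_t^*N'-N'\big\ra=0.$$
Up to errors of size $O(t)$ in $L^2$, the two factors are $D_t=V_j\circ\phi_t-V_j$ and $D_t'=N_j\circ\phi_t-N_j$. The map $DH_\ve$ is Lipschitz and strongly monotone, so $|D_t'|\le C|D_t|$ and $\la D_t,D_t'\ra\ge\ve|D_t|^2$. Hence
$$\ve\|D_t\|_{L^2}^2\le C|t|\,\|D_t\|_{L^2}+Ct^2,$$
which gives $\|D_t\|_{L^2}\le C|t|$. It remains to take $X=e_i$ on an arbitrary compact subset of $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{holes}]
Fix $p<\gamma<\gamma'<2$. For small $\rho$, define $\ell$ by $\ell^m=\rho^{m-\gamma}$. Then $\ell\to0$ and $\rho/\ell\to0$. Let $y_i$ run over the points of $\ell\Z^m$ in a fixed compact neighborhood, inside $A_n$, of the supports of the $F_t$.

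Take $0\le\mu_0\in C_c^\infty(B_1)$ with integral $1$. Take $\hat\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. Set
$$\mu(y)=\sum_i\frac{\ell^m}{\rho^m}\,\mu_0\Big(\frac{y-y_i}\rho\Big),\qquad\chi(y)=\sum_i\hat\chi\Big(\frac{y-y_i}\rho\Big).$$
Then $\|\chi\|_{W^{1,p}}^p\le C\ell^{-m}\rho^{m-p}=C\rho^{\gamma-p}\to0$. Considering separately the cases $r\le\rho$, $\rho\le r\le\ell$ and $\ell\le r\le1$, we also find
\begin{equation}\label{morrey}
\int_{B_r(y)}\mu\le Cr^{m-\gamma}\qquad\mbox{for all $y$ and all }r\le1.
\end{equation}

By classical estimates (see \cite{LSW}), the Green functions $G_t$ of the operators $L_t$ satisfy $|G_t(y,y')|\le C|y-y'|^{\gamma'-m}$. They are also equicontinuous away from the diagonal. We must bound
$$\int G_t(y,y')F_t(y')\,(\mu(y')-1)\,dy'.$$
Split this integral with a smooth cutoff in $|y-y'|$ at a scale $r$. By \eqref{morrey}, the near part is at most $Cr^{\gamma'-\gamma}$. For fixed $r$, the far part is the integral of $\mu-1$ against a bounded equicontinuous family. It therefore tends to $0$ as $\rho\to0$, uniformly in $(y,t)$. We choose $r$ small, and then $\rho$ small.
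\end{proof}

\begin{proof}[Proof of Lemma \ref{lamp}]
Call \emph{visit} a piece of the path that starts when the motion hits some $\partial Q_j'$, and ends when it next leaves $Q_j$. The increment of $\vartheta_j$ during a visit is an integer, and $K_j$ is the sum of these integers. Let $\mathcal F$ be generated by the endpoints of all the visits. By the strong Markov property, the visits are independent given $\mathcal F$. Each is a Brownian motion conditioned on its exit point from $Q_j$.

We claim that, given $\mathcal F$, the increment during a visit takes each of the values $0$ and $1$ with probability at least $c=c(m)>0$. By scaling, this does not depend on $\ell$. With probability bounded below, the motion follows a fixed tube in $Q_j\setminus\Gamma_j$ that produces the desired increment and ends near the sphere $\partial B(c_j,3\ell/16)$. From there, the motion killed on $Q_j'$ exits through $\partial Q_j$ with a density bounded below, and $\vartheta_j$ does not change. Since the unconditioned exit density from $\partial Q_j'$ is bounded above, the claim follows.

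As $\gamma_j\in[\frac13,\frac12]$, for any integer $K$ one of the numbers $\gamma_jK$ and $\gamma_j(K+1)$ is at distance at least $\frac16$ from $\Z$. So, given $\mathcal F$, the factor corresponding to each visited ball is at most $1-\kappa/4$ with probability at least $c$. The factors are conditionally independent and lie in $[0,1]$. If $n_\ell$ is the number of distinct balls visited, the expectation in the lemma is therefore at most
$$\E\,(1-c\delta\ell/4)^{n_\ell}.$$

It remains to show that $\ell n_\ell\to\infty$ in probability. Let $T_j$ be the time spent in $Q'_j$ before $\tau$, and let $G$ be the Green function of the motion in $B_4$. For bounded $h$, Kac's formula reads
$$\E\Big(\int_0^\tau h(y_t)\,dt\Big)^2=2\iint G(0,y)h(y)G(y,y')h(y')\,dy\,dy'.$$
With $h=1_{Q'_j}$, it gives $\E\sum_jT_j^2\le C\ell^2\log(1/\ell)$.

Next, $1_{\bigcup Q_j'}$ converges weakly-$*$ to $c_01_{B_1}$, for some $c_0>0$. The Green operator is compact from $L^\infty$ to $C(\bar B_4)$. So the same formula, applied to $h=1_{\bigcup Q'_j}-c_01_{B_1}$, shows that
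$$\sum_jT_j\to c_0\int_0^\tau1_{B_1}(y_t)\,dt\qquad\mbox{in }L^2.$$
The limit is almost surely positive. By the Cauchy--Schwarz inequality,
$$\ell n_\ell\ge\frac{\ell\,(\sum_jT_j)^2}{\sum_jT_j^2},$$
and the right-hand side tends to infinity in probability.
\end{proof}

\end{document}
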